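\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand*{\cotimes}{\hat{\otimes}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\RR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A universal coefficient theorem]{A universal coefficient theorem for equivariant periodic cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute bivariant equivariant periodic cyclic homology for compact Lie groups in terms of
ordinary periodic cyclic homology, without any assumption on the algebras. The main step is a
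Chevalley restriction theorem which reduces the theory to finitely many abelian subgroups. It leads to
a universal coefficient spectral sequence with finitely many columns. For connected groups with
torsion-free fundamental group we obtain a bivariant Green-Julg theorem and a K\"unneth theorem.
As an application we relate the equivariant cyclic cohomology of a compact manifold to its
equivariant $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Equivariant cyclic homology carries equivariant de Rham theory over to noncommutative algebras.
For compact Lie groups the homology theory goes back to Brylinski \cite{Brylinski} and to Block and
Getzler \cite{BG}. Voigt \cite{Voigt} constructed a bivariant theory $HP^G_*(A,B)$ with the formal
properties of equivariant $KK$-theory, and thereby supplied the missing definition of equivariant cyclic
cohomology for compact Lie groups. For compact $G$ the Green-Julg theorem identifies
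$HP^G_*(\C,B)$ with $HP_*(B \rtimes G)$. This gives no information about the first variable,
and in particular none about the cohomology $HP_G^*(A) = HP^G_*(A,\C)$.

In this paper we determine $HP^G_*(A,B)$ in nonequivariant terms for every compact Lie group $G$ and
all pro-$G$-algebras $A$ and $B$. Suppose first that $G$ is connected, with maximal torus $T$,
character lattice $\Lambda$ and Weyl group $W$. We prove that restriction is an isomorphism
$$
HP^G_*(A,B) \cong HP^T_*(A,B)^W.
$$
For $A = B = \C$ this is the smooth Chevalley theorem $C^\infty(G)^G \cong C^\infty(T)^W$.
We deduce a spectral sequence
$$
H^p(\Lambda \rtimes W; HP_q(A \rtimes T, B \rtimes T)) \Longrightarrow HP^G_{q-p}(A,B)
$$
in which $p$ is bounded by the rank of $G$. For disconnected groups both statements hold with
one summand for each conjugacy class in $\pi_0(G)$, and with Segal's Cartan subgroups \cite{Segal1} in
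place of $T$. If $G$ is connected and $\pi_1(G)$ is torsion-free, the crossed products by $G$ itself
suffice. In this case there is a spectral sequence
$$
HH^p(R(G) \otimes \C; HP_q(A \rtimes G, B \rtimes G)) \Longrightarrow HP^G_{q-p}(A,B)
$$
starting from the Hochschild cohomology of the representation ring. It extends the Green-Julg theorem
to both variables.

The models for these results lie in $K$-theory. They are the K\"unneth theorem of Hodgkin \cite{Hodgkin},
the universal coefficient theorem of Rosenberg and Schochet \cite{RS}, and the work of Meyer and Nest
\cite{MN} on duals of compact groups. Finite groups are treated in \cite{MNad}. We do not use
these results. Localization at conjugacy classes is a basic tool in \cite{BG} and \cite{Nistor}, and
related questions for algebraic quotient stacks are studied in \cite{BZN} and \cite{Chen}.

The proofs exploit the fact that the boundary operator of the equivariant theory does not square to zero.
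It is a family of operators $\partial_s$, indexed by $s \in G$, with $\partial_s^2 = \id - s^{-1}$.
Differentiating this equation in $s$ shows that the Lie algebra acts trivially up to homotopy. The same
argument is standard for matrix factorizations, where it shows that the Jacobian ideal acts trivially,
see \cite{Dyckerhoff}. We apply it to a twisted Cartan differential, of the kind used in \cite{BG}, on the
manifold of maximal tori of a centralizer. All homotopies involved are bounded and given by universal
formulas. This is why no condition on $A$ and $B$ is needed.

Compactness of $G$ is used throughout. Nistor \cite{Nistor} and Gastaldi \cite{Gastaldi} compare crossed
products by a Lie group with those by a maximal compact subgroup, but we prove nothing about noncompact
groups. In particular we leave open Burghelea's conjecture \cite{Burghelea} on the contribution of
elements of infinite order in a discrete group.

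The paper is arranged as follows. Section \ref{secfam} rewrites the definition of $HP^G_*$ in terms of smooth
families of operators. Section \ref{seclocal} contains the local computation, and the restriction theorem is
proved in section \ref{secres}. The universal coefficient theorem follows in section \ref{secuct}, and the
Green-Julg and K\"unneth theorems in section \ref{secgj}. Section \ref{secman} deals with manifolds.
Numbered references to \cite{Voigt} are to the preprint version.

\section{Smooth families}
\label{secfam}

In this section we fix notation. The letter $G$ always denotes a compact Lie group and
$\RR = C^\infty(G)^G$ is the algebra of smooth class functions. A pro-space is a projective system of complete
bornological vector spaces. For pro-$G$-modules and paracomplexes we follow \cite{Voigt}. Commutators and
tensor products of graded maps obey the usual sign rule.

Let $D$ be a compact manifold, possibly with boundary. A \emph{family} $(\phi_s)_{s \in D}$ from a pro-space $E$ to a
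pro-space $F$ is a morphism $E \rightarrow C^\infty(D) \cotimes F$. Equivalently, it is a $C^\infty(D)$-linear morphism
$C^\infty(D) \cotimes E \rightarrow C^\infty(D) \cotimes F$. Families can be composed, pulled back,
differentiated along vector fields and integrated over a parameter, because these operations are induced by
bounded maps between spaces of smooth functions. Formulas containing a variable point of $D$ are to be read as
identities between families.

The action on a pro-$G$-module is a family on $G$. For $X$ in the Lie algebra we write $e^X$ for the action
of $\exp(X)$, and $L_X$ for the derivative of $e^{\tau X}$ at $\tau = 0$. If $G$ acts on $D$, $E$ and $F$, a
family is called equivariant if it is a morphism of pro-$G$-modules. Then $t \phi_s = \phi_{t \cdot s}\, t$.
Hence an equivariant family commutes with every smooth family of group elements $t(s)$ such that
$t(s)$ fixes $s$. We will use this without further comment.

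For a closed subgroup $H$ and a pro-$H$-module $Q$, evaluation at the identity gives the Frobenius
reciprocity isomorphism \cite{Meyer}
\begin{equation} \label{frob}
\Hom_G(E, (C^\infty(G) \cotimes Q)^H) \cong \Hom_H(E,Q).
\end{equation}
In particular, $G$-equivariant families on $G \times_H D$ correspond to $H$-equivariant families on $D$.

\begin{definition}
A free paracomplex is a $\mathbb{Z}_2$-graded pro-$G$-module $E$ with a family $(\partial_s)_{s \in G}$ of odd
endomorphisms which is equivariant for conjugation and satisfies $\partial_s^2 = \id - s^{-1}$.
\end{definition}

Let $E$ and $F$ be free paracomplexes, let $H \subset G$ be a closed subgroup and let $D \subset H$ be a
compact submanifold which is invariant under conjugation by $H$. We denote by $\HH_H(D)$ the space of
$H$-equivariant families on $D$ from $E$ to $F$. Such a family commutes with $s^{-1}$, so the operator
$\phi \mapsto [\partial, \phi]$ makes $\HH_H(D)$ into a supercomplex of $\RR$-modules.

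If $A$ is a pro-$G$-algebra then $\theta\Omega_G(A) = C^\infty(G) \cotimes \theta\Omega(A)$, and the equivariant
boundary operator $B + b$ makes $\theta\Omega(A)$ into a free paracomplex. Its restriction to $H$ is the free paracomplex
of the pro-$H$-algebra $A$. By \cite[theorem 8.6 and proposition 11.4]{Voigt} we have
\begin{equation} \label{defhp}
HP^G_*(A,B) = H_*(\HH_G(G)) \qquad \text{for } E = \theta\Omega(A), \; F = \theta\Omega(B).
\end{equation}
The composition product is given by composition of families.

The following observation applies in particular to supercomplexes.

\begin{lemma} \label{nil}
Let $\delta$ be the boundary operator of a paracomplex and let $k$ be an odd endomorphism such that
$[\delta,k] = \id + \nu$ with $\nu$ nilpotent. Then the paracomplex is contractible.
\end{lemma}
\proof Since $[\delta,\nu] = [\delta^2,k] = 0$, the map $k(\id + \nu)^{-1}$ is a contraction. \qed

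\section{Restriction near a central element}
\label{seclocal}

In this section $Z$ is a closed subgroup of $G$ and $g$ is a central element of $Z$. We choose an invariant inner
product on the Lie algebra $\mathfrak{z}$ and a closed ball $U \subset \mathfrak{z}$ around zero on which
$X \mapsto g \exp(X)$ is an embedding. We identify $U$ with its image.

On any $Z$-module consider the equivariant families
$$
\Phi_X = \int_0^1 e^{-\tau X} d\tau, \qquad \Psi_X = \int_0^1 (1 - \tau) e^{-\tau X} d\tau
$$
on $U$. They commute with all equivariant families, and integration by parts gives
\begin{equation} \label{phipsi}
L_X \Phi_X = \id - e^{-X}, \qquad L_X \Psi_X = \id - \Phi_X.
\end{equation}
The weights of the module may be unbounded, so $\Phi_X$ need not be invertible on any neighbourhood of zero.
The next lemma shows that this does no harm.

\begin{lemma} \label{contract}
Let $K$ be a $\mathbb{Z}$-graded $Z$-module which is concentrated in finitely many degrees. Let $d$ be an
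equivariant differential of degree one on $K$ with a bounded equivariant contraction $h$. Assume that
$(\delta_X)_{X \in U}$ is an odd equivariant family such that $\delta_X^2 = \id - e^{-X}$ and such that
$\delta_X - \Phi_X d$ is a sum of terms of negative degree. Then there is an odd equivariant family $k$ with
$[\delta,k] = \id$.
\end{lemma}
\proof Let $\delta'$ be the derivative of $\delta$ along the Euler vector field of $\mathfrak{z}$. This vector field is
invariant, so $\delta'$ is equivariant. Differentiating the formula for $\delta^2$ we get
$$
[\delta_X, \delta'_X] = L_X e^{-X}.
$$
On the other hand $[\delta_X,h] = \Phi_X + \nu_X$, where $\nu_X = [\delta_X - \Phi_X d, h]$ lowers the degree.
Equation (\ref{phipsi}) now yields
$$
[\delta_X, h + \Psi_X e^X \delta'_X] = \Phi_X + \nu_X + L_X \Psi_X = \id + \nu_X.
$$
The family $\nu$ is nilpotent and lemma \ref{nil} applies. \qed

Let $H \subset Z$ be a closed subgroup containing $g$, with Lie algebra $\mathfrak{h}$, and put $Y = Z/H$.
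We write $\mathcal{A}(Y)$ for the $Z$-module of differential forms on $Y$. The element $g$ acts trivially on it.
Let $\iota_X$ be contraction with the vector field of $X$, with the sign chosen such that $[d,\iota_X] = L_X$.
Recall that a closed equivariant form is an equivariant polynomial map $\alpha: \mathfrak{z} \rightarrow \mathcal{A}(Y)$
with $(d + \iota_X)\alpha(X) = 0$. In the degree of $\alpha$ the polynomial degree is counted twice \cite{GS}.

\begin{prop} \label{local}
Let $\alpha_1, \dots, \alpha_m$ be homogeneous closed equivariant forms of even degree such that the forms
$\alpha_j(0)$ represent a basis of $H^*(Y;\C)$. For $X \in \mathfrak{h}$ let $p_j(X)$ be the value at the base point
of the $0$-form component of $\alpha_j(X)$. Then
$$
\HH_Z(U)^m \rightarrow \HH_H(U \cap \mathfrak{h}), \qquad (\phi_1, \dots, \phi_m) \mapsto \sum_j p_j\, \phi_j|_{U \cap \mathfrak{h}}
$$
is a quasi-isomorphism for all free paracomplexes $E$ and $F$.
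\end{prop}
\proof We will factor this map through a complex of families with values in forms on $Y$.
On $\mathcal{A}(Y)$ put
$$
\delta_X = \iota_X + \Phi_X d.
$$
Then $\delta_X^2 = \Phi_X L_X = \id - e^{-X}$. Let $\sigma_X = g^{-1} e^{-X}$, acting on $F$. We define an odd equivariant
family on $\mathcal{A}(Y) \cotimes F$ by
\begin{equation} \label{tensor}
\Delta = \begin{cases}
\delta \otimes \sigma + \id \otimes \partial & \text{on } \mathcal{A}^{ev}(Y) \cotimes F, \\
\delta \otimes \id + \id \otimes \partial & \text{on } \mathcal{A}^{odd}(Y) \cotimes F.
\end{cases}
\end{equation}
This is a variant of the tensor product of paracomplexes in \cite[section 13]{Voigt}. We have
$$
\Delta_X^2 = (\id - e^{-X}) \otimes \sigma_X + \id \otimes (\id - \sigma_X) = \id - e^{-X} \otimes \sigma_X,
$$
and $e^{-X} \otimes \sigma_X$ is the action of $(g \exp X)^{-1}$. Hence the $Z$-equivariant families on $U$ from $E$ to
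$\mathcal{A}(Y) \cotimes F$ form a supercomplex $\mathcal{C}$ with boundary
$\phi \mapsto \Delta \phi - (-1)^{|\phi|} \phi \partial$.

The form $\alpha_j(X)$ is fixed by all $e^{\tau X}$, so $\delta_X \alpha_j(X) = (\iota_X + d)\alpha_j(X) = 0$. We obtain
a chain map
$$
a: \HH_Z(U)^m \rightarrow \mathcal{C}, \qquad a(\phi_1, \dots, \phi_m) = \sum_j \alpha_j \otimes \phi_j.
$$
Define $\rho: \mathcal{C} \rightarrow \HH_H(U \cap \mathfrak{h})$ by restricting to $\mathfrak{h}$ and evaluating the
$0$-form component at the base point. It is a chain map because the vector field of $X \in \mathfrak{h}$ vanishes at the
base point. The map in the proposition is $\rho a$. We show that both factors are quasi-isomorphisms.

For $a$, adjoin to $\mathcal{A}(Y)$ invariant vectors $\epsilon_j$ of degree $\deg(\alpha_j) - 1$, and call the resulting
graded module $K$. Extend $d$ and $\delta$ by
$$
d\epsilon_j = \alpha_j(0), \qquad \delta_X \epsilon_j = \alpha_j(X).
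$$
The complex $(K,d)$ is the mapping cone of the inclusion of the span of the $\alpha_j(0)$ into the de Rham complex.
By Hodge theory it has a bounded contraction, which becomes equivariant after averaging over $Z$.
The difference $\alpha_j(X) - \alpha_j(0)$ only has components of form degree at most $\deg(\alpha_j) - 2$.
Thus lemma \ref{contract} provides an equivariant family $k$ on $K$ with $[\delta,k] = \id$. Equip $K \cotimes F$ with
the operator (\ref{tensor}). The family which equals $k \otimes \id$ on $K^{ev} \cotimes F$ and
$k \otimes \sigma^{-1}$ on $K^{odd} \cotimes F$ is a contraction for it. Consequently the complex of equivariant
families from $E$ to $K \cotimes F$ is acyclic. This complex is the mapping cone of $a$.

For $\rho$, grade $\mathcal{C}$ by the degree of forms. By (\ref{frob}), evaluation at the base point identifies the part of
degree $n$ with
$$
\Hom_H\bigl(E, C^\infty(U) \cotimes {\textstyle\bigwedge^n} (\mathfrak{z}/\mathfrak{h})^* \cotimes F\bigr).
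$$
The boundary operator has components of degree $-1$, $0$ and $1$. Conjugate by the automorphism which is
$\sigma^{\lfloor n/2 \rfloor}$ in degree $n$. Then the component of degree $-1$ becomes, up to sign, contraction with
the image of $X$ in $\mathfrak{z}/\mathfrak{h}$. This is the differential of the Koszul complex
$$
\cdots \rightarrow C^\infty(U) \otimes (\mathfrak{z}/\mathfrak{h})^* \rightarrow C^\infty(U)
\rightarrow C^\infty(U \cap \mathfrak{h}) \rightarrow 0.
$$
The latter has a bounded $H$-equivariant contraction. Indeed, orthogonal projection onto $\mathfrak{h}$ splits the
last map. The commutator of the Koszul differential with the de Rham differential along $\mathfrak{h}^\perp$ is the
Lie derivative along the Euler field of $\mathfrak{h}^\perp$. On the kernel of the augmentation it is inverted by
$\int_0^1 m_\tau^*\, d\tau/\tau$, where $m_\tau$ scales $\mathfrak{h}^\perp$ by $\tau$.

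It follows that $\rho$ is surjective, and that its kernel has an endomorphism of degree one whose commutator with
the boundary operator is the identity plus terms of positive degree. By lemma \ref{nil} the kernel is acyclic. \qed

\section{The restriction theorem}
\label{secres}

In this section we globalize proposition \ref{local}. We write $Z(g)$ for the centralizer of $g \in G$.

\begin{definition}
A Cartan coset is a subset $S = gT$ of $G$, where $T$ is a maximal torus of $Z(g)$. We denote by $C_S$ the subgroup
generated by $S$, and by $N_S$ the group of all $t \in G$ with $tSt^{-1} = S$.
\end{definition}

The torus $T = S^{-1}S$ is determined by $S$. The groups $C_S$ are the Cartan subgroups of \cite{Segal1}. We include a
proof of the classical facts that we need.

\begin{lemma} \label{cartan}
Let $S = gT$ be a Cartan coset.
\begin{itemize}
\item[a)] $T$ is a maximal torus of $Z(h)$ for every $h \in S$.
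\item[b)] $T$ is the identity component of $N_S$. Hence $C_S$ is a closed abelian group and $W_S = N_S/C_S$ is finite.
\item[c)] If a Cartan coset $S'$ contains a conjugate $g'$ of $g$, then the pairs $(g,S)$ and $(g',S')$ are conjugate.
\item[d)] Conjugacy classes of Cartan cosets correspond bijectively to conjugacy classes in $\pi_0(G)$.
\end{itemize}
\end{lemma}
\proof a) An element of $\mathfrak{g}$ fixed by $T$ and $h$ is fixed by $T$ and $g$. Hence it lies in $\mathfrak{t}$.

b) The identity component of $N_S$ normalizes $T$ and therefore centralizes it. If $X$ is in its Lie algebra then
$\Ad(g^{-1})X - X \in \mathfrak{t}$. This vector lies in both the image and the kernel of the semisimple operator
$\Ad(g^{-1}) - \id$, so it vanishes. Thus $X$ is fixed by $T$ and $g$.

c) We may assume $g' = g$. Now use a) and the conjugacy of maximal tori in $Z(g)$.

d) By the slice theorem every element near $h \in S$ is conjugate to an element of $h Z(h)^0$, and then to an element of
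$hT = S$. So the union of the conjugates of $S$ is open. It is also compact. Hence it is the union of the conjugates
of the component of $G$ containing $S$. The claim follows from c). \qed

From now on, sums over $S$ run through representatives of the conjugacy classes of Cartan cosets. If $G$ is connected
there is only one term, a maximal torus $T$, and $W_T = W$ is the Weyl group.

\begin{theorem}[Restriction] \label{restriction}
For all free paracomplexes $E$ and $F$ the restriction map
$$
\HH_G(G) \rightarrow \bigoplus_S \HH_{N_S}(S) = \bigoplus_S \HH_{C_S}(S)^{W_S}
$$
is a quasi-isomorphism. In particular, if $G$ is connected then
$$
HP^G_*(A,B) \cong HP^T_*(A,B)^W
$$
for all pro-$G$-algebras $A$ and $B$, compatibly with composition products.
\end{theorem}
\proof For an $\RR$-module $M$ let $M_g$ be its localization at the ideal of functions vanishing at $g$.
Localization is exact. If $M_g = 0$ for all $g$ then $M = 0$, by a partition of unity argument. Hence it suffices to
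prove the assertion after localizing at an element $g$. We may assume that $g$ lies in one of the chosen cosets $S = gT$.

Multiplication by invariant cut-off functions identifies $\HH_G(G)_g$ with the complex of germs of families
along the conjugacy class of $g$. Put $Z = Z(g)$. By the slice theorem this class has a basis of closed
neighbourhoods $G \times_Z U$, with $U$ as in section \ref{seclocal}. Thus (\ref{frob}) gives
\begin{equation} \label{germ}
\HH_G(G)_g \cong \varinjlim_U \HH_Z(U).
\end{equation}
By lemma \ref{cartan} the conjugacy class of $g$ misses the other chosen cosets, and it meets $S$ in a single finite
$N_S$-orbit. The stabilizer of $g$ in $N_S$ is the normalizer $H$ of $T$ in $Z$, and $\mathfrak{h} = \mathfrak{t}$.
Therefore the localization of the target is $\varinjlim_U \HH_H(U \cap \mathfrak{h})$.

The manifold $Z/H$ is the quotient of the flag manifold $Z^0/T$ by the free action of the Weyl group of $Z^0$.
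Its complex cohomology lies in even degrees and its Euler characteristic is one. So it has the cohomology of a point,
and we conclude by proposition \ref{local} with $m = 1$ and $\alpha_1 = 1$. \qed

We call $G$ a \emph{Hodgkin group} if it is connected and $\pi_1(G)$ is torsion-free. Tori, unitary groups and simply
connected groups are examples. Write $R_G = R(G) \otimes \C \subset \RR$ for the complexified representation ring.
For a Hodgkin group of rank $r$ the following facts are classical. All centralizers $Z(g)$ are connected \cite{Borel}.
The algebra $R_G = R_T^W$ is a tensor product of polynomial and Laurent polynomial algebras in altogether $r$ variables,
and $R_T$ is a free $R_G$-module of rank $|W|$ \cite{Steinberg}.

\begin{theorem} \label{hodgkin}
Let $G$ be a Hodgkin group. For all free paracomplexes $E$ and $F$ the map
$R_T \otimes_{R_G} \HH_G(G) \rightarrow \HH_T(T)$ is a quasi-isomorphism. In particular
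$$
HP^T_*(A,B) \cong R(T) \otimes_{R(G)} HP^G_*(A,B).
$$
\end{theorem}
\proof We localize at $g \in T$. The conjugacy class of $g$ meets $T$ in the orbit $Wg$, so $\HH_T(T)_g$ is the direct sum
of the complexes of germs at the points $h \in Wg$. The group $Z(h)$ is connected, and its Weyl group is the stabilizer $W_h$.
The cohomology of $Z(h)/T$ has dimension $|W_h|$ and lies in even degrees. Hence every class in it extends to a closed
equivariant form \cite{GS}. Apply proposition \ref{local} with $Z = Z(h)$ and $H = T$ for each $h$, and use (\ref{germ}).
We obtain germs $q_1, \dots, q_n \in C^\infty(T)_g$, where $n = |W|$, such that
\begin{equation} \label{basis}
(\HH_G(G)_g)^n \rightarrow \HH_T(T)_g, \qquad (\phi_1, \dots, \phi_n) \mapsto \sum_j q_j\, \phi_j|_T
\end{equation}
is a quasi-isomorphism for all $E$ and $F$. The case $E = F = \C$ says that the $q_j$ form a basis of
$C^\infty(T)_g$ over the local ring $\RR_g$. It follows that (\ref{basis}) is a quasi-isomorphism for every basis of this module.

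It remains to see that a basis $e_1, \dots, e_n$ of $R_T$ over $R_G$ is such a basis. Let $I \subset R_G$ be the ideal of
functions vanishing at $g$. The zero set of $I R_T$ in the complexified torus is $Wg$. So for some $l$ the ideal $I R_T$ contains all
Laurent polynomials vanishing to order $l$ on $Wg$. Taylor's formula then gives
$C^\infty(T)_g = R_T + I\, C^\infty(T)_g$. By Nakayama's lemma the $e_j$ generate $C^\infty(T)_g$, and $n$ generators of a free
module of rank $n$ form a basis. \qed

\section{The universal coefficient theorem}
\label{secuct}

In this section $G$ is again an arbitrary compact Lie group. We express the summands in theorem \ref{restriction} by
crossed products. Fix a Cartan coset $S = gT$, put $C = C_S$ and let $\Lambda_S$ be the character lattice of $T$.
For a free paracomplex $E$ we set
$$
E_S = C^\infty(S) \cotimes E^C.
$$
For $s \in S$ the operator $\partial_s$ commutes with $C$, and its square vanishes on $E^C$. So $E_S$ is an ordinary
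pro-supercomplex. It carries actions of $C^\infty(S)$ and $W_S$.

\begin{lemma} \label{weights}
Passing to $C$-invariants gives a $W_S$-equivariant quasi-isomorphism
$\HH_C(S) \rightarrow \Hom_{C^\infty(S)}(E_S,F_S)$.
\end{lemma}
\proof It suffices to show that the averaging projection of $E$ onto $E^C$ is homotopic to the identity through a
$C$-equivariant family on $S$. Let $X \in \mathfrak{t}$ satisfy $\exp(X) = 1$, and let $\partial'$ be the derivative of
$\partial$ along the translation vector field of $X$ on $S$. Then $[\partial_s,\partial'_s] = L_X s^{-1}$. Hence
$$
\id - \int_0^1 e^{\tau X} d\tau = L_X \int_0^1 \tau e^{\tau X} d\tau
$$
is homotopic to zero. The projection $p$ onto $E^T$ is a product of averages over such circles, so it is homotopic to the
identity. The same is true for the family $s$, because $\id - s^{-1} = \frac{1}{2}[\partial_s,\partial_s]$. Finally, the
projection onto $E^C$ equals $\frac{1}{n} \sum_{j=1}^n s^j p$ where $n = |C/T|$. \qed

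We identify $S$ with $T$ by means of $g$, so that $\Lambda_S$ acts on $E_S$ by multiplication. Another choice of $g$ changes
these operators by scalars. Therefore conjugation defines a canonical action of the crystallographic group
$$
\Gamma_S = \Lambda_S \rtimes W_S
$$
on the supercomplex $\Hom(E_S,F_S)$ of all morphisms of pro-spaces. The action of $W_S$ on $\Lambda_S$ need not be faithful.

\begin{lemma} \label{koszul}
The group $H^p(\Lambda_S; \Hom(E_S,F_S))$, formed without regard to the boundary operators, vanishes for $p > 0$ and equals
$\Hom_{C^\infty(S)}(E_S,F_S)$ for $p = 0$.
\end{lemma}
\proof Choose a basis $z_1, \dots, z_r$ of $\Lambda_S$. Consider the Koszul complex of the elements
$z_i \otimes 1 - 1 \otimes z_i$, augmented by restriction to the diagonal,
\begin{equation} \label{diag}
C^\infty(T) \cotimes C^\infty(T) \otimes {\textstyle\bigwedge^\bullet} \C^r \rightarrow C^\infty(T) \rightarrow 0.
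\end{equation}
It has a bounded contraction which is linear over the first factor $C^\infty(T)$. For $r = 1$ this is given by
$f(z) \mapsto f(z) \otimes 1$ and by $f(z,w) \mapsto (f(z,w) - f(z,z))/(z - w)$. The general case follows by taking tensor products.
So (\ref{diag}) remains exact if we tensor with $E^C$ and apply $\Hom_{C^\infty(T)}(-,F_S)$. The result is the Koszul complex of the
operators $\phi \mapsto z_i \phi - \phi z_i$ on $\Hom(E_S,F_S)$, coaugmented by $\Hom_{C^\infty(S)}(E_S,F_S)$. This Koszul complex
computes the cohomology of $\Lambda_S$. \qed

We recall the Green-Julg theorem in the form in which it is proved in \cite[section 15]{Voigt}. For a compact group $H$ and a
pro-$H$-algebra $A$ there is a natural homotopy equivalence of pro-supercomplexes
\begin{equation} \label{gj}
\theta\Omega_H(A)^H \simeq \theta\Omega(A \rtimes H).
\end{equation}
By the formulas in the proof of \cite[proposition 15.4]{Voigt}, multiplication by a one-dimensional character $\chi$ of $H$ on the left corresponds
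to the dual automorphism $\hat{\chi}$ of $A \rtimes H$ on the right. For $H \subset G$, restriction followed by passage to
invariants defines a descent map
$$
j_H: HP^G_*(A,B) \rightarrow HP_*(A \rtimes H, B \rtimes H)
$$
which preserves composition products.

Write the characteristic function of $S \subset C$ as a linear combination $\sum c_\chi \chi$ of characters of $C/T$, and let
$e_S = \sum c_\chi [\hat{\chi}]$ be the corresponding idempotent in bivariant periodic cyclic homology. For $E = \theta\Omega(A)$
and $F = \theta\Omega(B)$ the equivalence (\ref{gj}) identifies the homology of $\Hom(E_S,F_S)$ with
$$
HP_*(A \rtimes C, B \rtimes C)_S = e_S \cdot HP_*(A \rtimes C, B \rtimes C) \cdot e_S.
$$
On this space $\Gamma_S$ acts by conjugation with dual automorphisms and with the automorphisms induced by $N_S$.
If $G$ is connected then $e_S = 1$.

\begin{theorem}[Universal coefficients] \label{uct}
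Let $G$ be a compact Lie group and let $A$ and $B$ be pro-$G$-algebras. There is a natural convergent spectral sequence
$$
E_2^{p,q} = \bigoplus_S H^p\bigl(\Gamma_S; HP_q(A \rtimes C_S, B \rtimes C_S)_S\bigr) \Longrightarrow HP^G_{q-p}(A,B).
$$
Its terms vanish if $p$ exceeds the rank of $G$.
\end{theorem}
\proof Put $M = \Hom(E_S,F_S)$. Since $W_S$ is finite, lemma \ref{koszul} shows that $H^p(\Gamma_S;M)$ vanishes for $p > 0$
and that $M^{\Gamma_S} = \Hom_{C^\infty(S)}(E_S,F_S)^{W_S}$. By (\ref{defhp}), theorem \ref{restriction} and lemma \ref{weights},
the sum of the complexes $M^{\Gamma_S}$ computes $HP^G_*(A,B)$.

The trivial $\C[\Gamma_S]$-module has a projective resolution $P_\bullet$ of length $\dim T$. By the vanishing just noted,
$M^{\Gamma_S}$ is quasi-isomorphic to the total complex of $\Hom_{\Gamma_S}(P_\bullet,M)$. The finite filtration by the degree in
$P_\bullet$ gives the spectral sequence. \qed

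\begin{cor} \label{detect}
An element $x \in HP^G_0(A,B)$ is invertible if and only if its descent $j_{C_S}(x)$ is invertible for each of the finitely many
Cartan subgroups $C_S$.
\end{cor}
\proof Necessity is clear. If all descents are invertible then multiplication by $x$ is an isomorphism on the $E_2$-terms.
Hence $HP^G_*(D,A) \rightarrow HP^G_*(D,B)$ is bijective for every pro-$G$-algebra $D$, and the Yoneda lemma applies. \qed

\section{The bivariant Green-Julg theorem}
\label{secgj}

In this section $G$ is a Hodgkin group of rank $r$. For a free paracomplex $E$ we write
$E_G = (C^\infty(G) \cotimes E)^G$. This is a pro-supercomplex of $\RR$-modules. For $E = \theta\Omega(A)$ it is homotopy equivalent to
$\theta\Omega(A \rtimes G)$ by (\ref{gj}). In this way $HP_*(A \rtimes G, B \rtimes G)$ becomes an $R_G$-bimodule.

Let $R$ be $R_G$ or $R_T$, and let $P^R_\bullet$ be the Koszul resolution of the $R$-bimodule $R$. It has length $r$ and consists of
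finitely generated free bimodules. For pro-supercomplexes $M$ and $N$ on which $R$ acts by chain maps, we define the total complexes
$$
\RHom_R(M,N) = \Hom_{R \otimes R}(P^R_\bullet, \Hom(M,N)), \qquad
M \cotimes^{L}_R N = P^R_\bullet \otimes_{R \otimes R} (M \cotimes N).
$$
The $R$-linear maps form a subcomplex of $\RHom_R(M,N)$, placed in Koszul degree zero. Suppose that an $R$-linear chain map in one
of the variables is a homotopy equivalence of the underlying pro-supercomplexes. Then it induces homotopy equivalences in both
constructions. This follows from lemma \ref{nil} applied to the mapping cone.

\begin{lemma} \label{basechange}
For every free paracomplex $F$ the restriction maps
$$
F_G \rightarrow (F_T)^W, \qquad R_T \otimes_{R_G} F_G \rightarrow F_T
$$
are homotopy equivalences of pro-supercomplexes.
\end{lemma}
\proof Regard an arbitrary pro-supercomplex $E$ as a free paracomplex with trivial action and constant boundary operator. Then
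$\HH_G(G) = \Hom(E,F_G)$ and $\HH_T(T) = \Hom(E,F_T)$. By theorems \ref{restriction} and \ref{hodgkin}, the functor $\Hom(E,-)$
takes both maps to quasi-isomorphisms. Now apply the Yoneda lemma in the homotopy category. \qed

\begin{theorem} \label{bivgj}
Let $G$ be a Hodgkin group of rank $r$. For all free paracomplexes $E$ and $F$, passage to invariants is a quasi-isomorphism
$$
\HH_G(G) \rightarrow \RHom_{R_G}(E_G,F_G).
$$
Consequently, for all pro-$G$-algebras $A$ and $B$ there is a natural convergent spectral sequence
$$
E_2^{p,q} = HH^p(R_G; HP_q(A \rtimes G, B \rtimes G)) \Longrightarrow HP^G_{q-p}(A,B)
$$
with $0 \leq p \leq r$, whose edge homomorphism is the descent map $j_G$.
\end{theorem}
\proof Consider the chain maps
\begin{align*}
\Hom_{C^\infty(T)}(E_T,F_T) &\rightarrow \RHom_{R_T}(E_T,F_T) \\
&\rightarrow \RHom_{R_T}(R_T \otimes_{R_G} E_G, F_T) \rightarrow \RHom_{R_G}(E_G,F_T).
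\end{align*}
The first is a quasi-isomorphism by lemma \ref{koszul} and the second by lemma \ref{basechange}. The third is induced by a map of
resolutions $P^{R_G}_\bullet \rightarrow P^{R_T}_\bullet$ which is the inclusion in degree zero. On Koszul cohomology it induces
the change of rings isomorphisms
\begin{align*}
\Ext^*_{R_T \otimes R_T}(R_T, \Hom(R_T \otimes_{R_G} E_G, F_T)) &\cong \Ext^*_{R_T \otimes R_G}(R_T, \Hom(E_G,F_T)) \\
&\cong \Ext^*_{R_G \otimes R_G}(R_G, \Hom(E_G,F_T)),
\end{align*}
which hold because $R_T$ is finitely generated and free over $R_G$. So the third map is a quasi-isomorphism as well.

The composite of the three maps is precomposition with the restriction $E_G \rightarrow E_T$. It is $W$-equivariant, and its
invariant part is the lower arrow in the commutative diagram
$$
\xymatrix{
\HH_G(G) \ar[r] \ar[d] & \RHom_{R_G}(E_G,F_G) \ar[d] \\
\Hom_{C^\infty(T)}(E_T,F_T)^W \ar[r] & \RHom_{R_G}(E_G,(F_T)^W).
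}
$$
The left arrow is a quasi-isomorphism by theorem \ref{restriction} and lemma \ref{weights}, and the right arrow by
lemma \ref{basechange}. This proves the first claim. The spectral sequence comes from the filtration by Koszul degree. \qed

\begin{cor}
For a Hodgkin group, $x \in HP^G_0(A,B)$ is invertible if and only if $j_G(x)$ is invertible. For $G = U(1)$ and $G = SU(2)$
there is a periodic exact sequence
\begin{multline*}
\cdots \rightarrow HP^G_q(A,B) \xrightarrow{\;j_G\;} HP_q(A \rtimes G, B \rtimes G) \\
\xrightarrow{\;[\chi,-]\;} HP_q(A \rtimes G, B \rtimes G) \rightarrow HP^G_{q-1}(A,B) \rightarrow \cdots
\end{multline*}
where $\chi$ is the character of the defining representation.
\end{cor}
\proof The first statement is proved like corollary \ref{detect}. In the two examples the Koszul resolution has the single
differential $\chi \otimes 1 - 1 \otimes \chi$. \qed

The same reduction applies to tensor products.

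\begin{theorem}[K\"unneth]
Let $G$ be a Hodgkin group. For all pro-$G$-algebras $A$ and $B$ there is a homotopy equivalence
$$
\theta\Omega_G(A)^G \cotimes^L_{R_G} \theta\Omega_G(B)^G \simeq \theta\Omega((A \cotimes B) \rtimes G).
$$
\end{theorem}
\proof Put $E = \theta\Omega(A)$ and $F = \theta\Omega(B)$. Their tensor product $E \boxtimes F$ in the sense of \cite{Voigt} is a free
paracomplex with underlying module $E \cotimes F$. By \cite[theorem 8.6 and corollary 13.6]{Voigt} it is homotopy equivalent to
$\theta\Omega(A \cotimes B)$. So we have to show that the multiplication map
$E_G \cotimes^L_{R_G} F_G \rightarrow (E \boxtimes F)_G$ is a homotopy equivalence. We may first tensor it with the free module
$R_T$ and then compose with the equivalence of lemma \ref{basechange}. The resulting map factors as
\begin{align*}
R_T \otimes_{R_G} (E_G \cotimes^L_{R_G} F_G) &\rightarrow (R_T \otimes_{R_G} E_G) \cotimes^L_{R_T} (R_T \otimes_{R_G} F_G)
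\rightarrow E_T \cotimes^L_{R_T} F_T \\
&\rightarrow C^\infty(T) \cotimes E^T \cotimes F^T \rightarrow (E \boxtimes F)_T.
\end{align*}
The first arrow is a homotopy equivalence because $R_T \otimes_{R_G} P^{R_G}_\bullet$ and $P^{R_T}_\bullet$ are two finite free
resolutions of the $R_G$-bimodule $R_T$. For the second use lemma \ref{basechange}, and for the third use the contraction of
(\ref{diag}) and lemma \ref{nil}. By the proof of lemma \ref{weights} the complements of $E^T$ and $F^T$ are contractible over $T$.
Their tensor products with any paracomplex are then contractible too, so the last arrow is a homotopy equivalence. \qed

\section{Compact manifolds}
\label{secman}

In this section we make theorem \ref{bivgj} explicit when the first variable is the algebra of smooth functions on a compact
$G$-manifold $M$ without boundary. We use two further results. The first is the theorem of Block and Brylinski that the Chern
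character induces an isomorphism of $\RR$-modules
$$
\RR \otimes_{R(G)} K_G^*(M) \cong HP^G_*(C^\infty(M)),
$$
see \cite[theorem 14.1]{Voigt}. The second is the splitting theorem of Vogt and Wagner \cite[chapters 29--31]{MV}. It states that a
short exact sequence of nuclear Fr\'echet spaces splits if the subspace has property $(\Omega)$ and the quotient has
property $(DN)$. Smooth functions on a closed manifold have both properties. Moreover $(DN)$ passes to closed subspaces
and $(\Omega)$ passes to quotients.

\begin{theorem} \label{manifold}
Let $G$ be a Hodgkin group of rank $r$ acting smoothly on a closed manifold $M$. For every pro-$G$-algebra $B$ there is a convergent
spectral sequence
$$
E_2^p = \Ext^p_{R(G)}(K^*_G(M), HP_*(B \rtimes G)) \Longrightarrow HP^G_*(C^\infty(M),B)
$$
with $0 \leq p \leq r$. In particular, if $K^*_G(M) \otimes \C$ is a projective $R_G$-module then
$$
HP_G^*(C^\infty(M)) \cong \Hom_{R(G)}(K^*_G(M), C^\infty(G)^G).
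$$
\end{theorem}
\proof Put $A = C^\infty(M)$. This algebra has a projective bimodule resolution of finite length \cite{Connes}, \cite{Ogneva}.
By \cite[proposition 6.8]{Voigt} there is a graded connection on $\Omega^n(A)$ for some $n$, and averaging makes it equivariant.
We now use \cite[proposition 10.2]{Voigt} and the perturbation argument preceding \cite[proposition 13.4]{Voigt}, which requires only such a
connection. They show that $\theta\Omega_G(A)$ is covariantly homotopy equivalent to $\theta^n\Omega_G(A)$, and that the latter is a direct
summand of $\Omega^{\leq n}_G(A)$ as a covariant module. Hence $N = \theta^n\Omega_G(A)^G$ is a supercomplex of nuclear Fr\'echet spaces with
$(DN)$ and $(\Omega)$. By theorem \ref{bivgj} the group $HP^G_*(A,B)$ is the homology of $\RHom_{R_G}(N,F_G)$, where
$F = \theta\Omega(B)$.

Next observe that $\RR$ is flat over $R_G$. Germs of smooth functions are flat over germs of analytic functions \cite{Malgrange},
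and these are flat over $R_T$. So $C^\infty(T)$ is flat over $R_T$, and therefore over $R_G$. The module $\RR = C^\infty(T)^W$ is a direct
summand of it.

The graded $R_G$-module $K_G^*(M) \otimes \C$ is finitely generated \cite{Segal2}. Choose a resolution $Q_\bullet$ of length at most
$r$ by finitely generated graded projective modules. By flatness $\RR \otimes_{R_G} Q_\bullet$ is a resolution of $H_*(N)$. Lift it to $N$ step
by step, forming a mapping cone at each step. This produces a supercomplex
$$
L = \bigoplus_p \RR \otimes_{R_G} Q_p[p]
$$
and an $\RR$-linear quasi-isomorphism $L \rightarrow N$. The boundary of $L$ is that of $Q_\bullet$ plus terms which lower $p$ by at
least two. All these maps are continuous because $L$ is finitely generated and projective.

The mapping cone of $L \rightarrow N$ is an exact supercomplex of nuclear Fr\'echet spaces with $(DN)$ and $(\Omega)$. Its spaces of cycles are
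both closed subspaces and quotients of its terms, so they have both properties. By the splitting theorem the cone is contractible.
We may therefore replace $N$ by $L$ in $\RHom_{R_G}(N,F_G)$.

Now filter by $p$. Theorem \ref{bivgj} with $E = \C$ shows that the homology of $\RHom_{R_G}(\RR,F_G)$ is
$HP^G_*(B) \cong HP_*(B \rtimes G)$. Hence $E_1^p = \Hom_{R_G}(Q_p, HP_*(B \rtimes G))$, with differential induced by that of
$Q_\bullet$. This gives the asserted $E_2$-term. For the last statement take $B = \C$. \qed

For an arbitrary connected compact Lie group, theorem \ref{manifold} applies to a maximal torus, and theorem \ref{restriction} recovers
$HP^G_*(C^\infty(M),B)$ as the Weyl invariant part of $HP^T_*(C^\infty(M),B)$.

\end{document}
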